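\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\FSR}{\mathrm{FSR}}
\newcommand{\mFSR}{\mathrm{mFSR}}

\title{\bf A Short Proof of False Selection Rate Control\\ for Doubly Sequential Alpha-Investing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a doubly sequential experiment, tasks arrive over time and each is monitored until an arm is selected or a deadline passes. The main theorem of Yao, Sun and Gang states that their SAVA rules keep both the false selection rate (FSR) and its marginal version below $\alpha$. We give a short proof that needs no auxiliary lemma. It eliminates time: the selections made by a given date satisfy a recursion over the tasks alone, and the FSR bound then takes one line. The theorem itself needs a correction. Its marginal claim holds as stated. Its FSR claim is false for general deadlines, even for the proposed algorithm. For rules with no explicit dependence on time, it holds exactly when the deadlines follow the order of arrival, and our proof covers all such schedules. For arbitrary deadlines, the worst-case FSR is $\alpha\log(1/\alpha)+O(\alpha)$, and a small change to the algorithm restores level $\alpha$.
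\end{abstract}

\section{Introduction}

\subsection{Doubly sequential experiments and their deadlines}

A company that runs A/B tests, or a laboratory that screens compounds, starts new experiments while older ones are still collecting data. Each experiment ends when one arm is declared superior or when its allotted time runs out. At every review date, the expected fraction of wrong declarations should be small.

\citet{YSG} proposed the Safe, Always-Valid Alpha-investing (SAVA) rules for this purpose. Each task compares two always-valid p-values \citep{Johari} with test levels that rise as earlier tasks are selected. Their Theorem~1 asserts, for independent data streams, that (a) three conditions on the levels imply control of the false selection rate (FSR), and (b) the first two imply control of the marginal FSR (mFSR). The apparent difficulty is timing: one task influences the others both through whether it is selected and through when.

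\subsection{Existing arguments}

Alpha-investing is due to \citet{FS}. When each hypothesis is tested once, \citet{JM} and \citet{RYWJ} proved false discovery rate control for monotone rules by a leave-one-out argument. \citet[Lemma~1]{WR} extended it to coverage and sign errors, where a selection of the same task can be either right or wrong. Theirs is the argument closest to ours. \citet{FisherB} treats positive local dependence by a correlation inequality. Overlapping tests are studied by \citet{Zrnic} and \citet{Sandoval}, with the level of a test fixed when it starts, and decision deadlines by \citet{FisherA}, with one p-value per hypothesis.

For SAVA, where p-values and levels both move, the only earlier proof we know is that of \citet{YSG}. It introduces selection and drop times for each task, reruns the algorithm with the p-value trajectories of one task set to zero, and compares the two runs through two inductive lemmas (their Lemmas~D.1 and~D.2). It finishes with a conditional independence argument. Lemma~D.2 relies on a dropped task also being dropped in the second run, which can fail.

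\subsection{A preview of the proof and results}

Our proof replaces the comparison of two runs by one identity. Since p-values fall and levels rise, only the last comparison made for each task matters. The selection indicators at time $t$ therefore satisfy a recursion in the task index, equation~\eqref{eq:rec} below. It shows that a stream affects the number of selections through a single bit, and does so monotonically.

The monotonicity in time is already used by \citet{YSG}, and our argument for part (b) is essentially theirs. The last line of part (a) is the leave-one-out idea credited above. The new step is the recursion, which makes the stopping times, the second run and both lemmas unnecessary.

We prove part (b) exactly as stated. Part (a) as stated is false, and we prove it under one further condition. For the SAVA algorithm this condition is automatic if all tasks have the same tolerance duration, or if no task is ever dropped, as in the experiments of \citet{YSG}. We also show that no schedule of deadlines on which the original claim holds is lost, and we determine how large the FSR can be under the original hypotheses.

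Section~\ref{sec:basics} describes the protocol and Section~\ref{sec:theory} states the results. The whole proof of the main theorem is Section~\ref{pf:main} of the Supplement, which uses no other result. The counterexamples are in Section~\ref{sec:counter}.

\section{Basics of the Protocol}\label{sec:basics}

\subsection{Sampling and selection}

Let $\T=\{t_1<t_2<\cdots\}$ be the decision times. Tasks $j=1,2,\dots$ arrive at fixed times $t_0^1<t_0^2<\cdots$. Finitely many arrive by each decision time, and each arrives by some decision time. Task $j$ has a superior arm $\theta^j\in\{\mathrm A,\mathrm B\}$, a data stream $\mathbf X^j$, and a pre-specified tolerance duration $b_j\in[0,\infty]$. Its \emph{deadline} is
\[
d_j=\min\{t\in\T: t-t_0^j\ge b_j\},\qquad \min\emptyset=\infty .
\]

The directional p-values $p_t^{j,A}$ and $p_t^{j,B}$ are functions of stream $j$ up to time $t$, defined as if sampling never stopped. As in \citet{YSG}, they are non-increasing in $t$ and always valid: for every stopping time $T$ of stream $j$ and every $x\ge0$,
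\begin{equation}\label{eq:valid}
\Pr\nolimits_{\theta^j=\mathrm B}(p_T^{j,A}\le x)\le x,\qquad
\Pr\nolimits_{\theta^j=\mathrm A}(p_T^{j,B}\le x)\le x .
\end{equation}
Task $j$ also has non-negative test levels $\alpha_t^{j,A}$ and $\alpha_t^{j,B}$, defined at all decision times $t\ge t_0^j$.

At time $t$ the active tasks are examined in increasing order of $j$. If $p_t^{j,z}\le\alpha_t^{j,z}$ for some arm $z$, then task $j$ is \emph{selected} and $z$ is declared superior. When both arms qualify, the smaller p-value wins, with ties going to A. When neither qualifies, the task continues if $t<d_j$ and is \emph{dropped} if $t=d_j$. Selections and drops are final.

\subsection{False selection rates}

Let $\mathcal S_t$ be the set of tasks selected by time $t$, and put $s_t^j=\I\{j\in\mathcal S_t\}$. Let $V_t^j$ indicate that task $j$ has been selected by time $t$ with the wrong arm. With $R_t=|\mathcal S_t|\vee1$,
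\[
\FSR_t=\E\left[\frac{\sum_jV_t^j}{R_t}\right],\qquad
\mFSR_t=\frac{\E\sum_jV_t^j}{\E R_t}.
\]
Sums over $j$ run over the tasks that have arrived by time $t$. The target level is $\alpha\in(0,1)$.

\section{The SAVA Rules and Their Guarantees}\label{sec:theory}

\subsection{Conditions on the test levels}

Let $a_t^j$ be the largest level given to task $j$, for either arm, up to time $t$. The first three conditions are those of \citet{YSG}.

\begin{condition}\label{c1}
For all $t\in\T$, $\sum_j a_t^j\le\alpha R_t$.
\end{condition}

\begin{condition}\label{c2}
The levels of task $j$ at time $t$ are measurable functions of the data observed from tasks $1,\dots,j-1$ up to time $t$.
\end{condition}

\begin{condition}\label{c3}
For each arm $z$, $\alpha_t^{j,z}=f_t^{j,z}(s_t^1,\dots,s_t^{j-1})$, where $f_t^{j,z}$ is non-decreasing in each coordinate.
\end{condition}

We call a rule \emph{time-homogeneous} if the functions $f_t^{j,z}$ do not depend on $t$. The next condition is the one missing from the original statement.

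\begin{condition}\label{c4}
The function $f_t^{j,z}$ is non-decreasing in $t$, and it depends only on coordinates $i$ with $d_i\le d_j$.
\end{condition}

\begin{remark}\label{rem:auto}
The first clause holds for every time-homogeneous rule. \citet{YSG} also use levels that are non-decreasing in time, which they treat as a consequence of Conditions~\ref{c2} and~\ref{c3}. The second clause holds for every rule when $d_1\le d_2\le\cdots$, in particular when all $b_j$ have the same finite or infinite value.
\end{remark}

\subsection{Two alpha-investing rules}

The SAVA algorithm with bandwidth $k$ uses the levels
\begin{equation}\label{eq:sava}
\alpha_t^{j,A}=\alpha_t^{j,B}
=\frac{\alpha}{k}\Big[\I\{j\le k\}+\sum_{i:\ i<j\le i+k}s_t^i\max_{h<i}s_t^h\Big],
\end{equation}
where an empty maximum is $0$. Thus every selected task, except the one with the smallest index, pays $\alpha/k$ to each of the next $k$ tasks.

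To accommodate arbitrary deadlines, write $i\prec j$ if $i<j$ and $d_i\le d_j$. Let $J_i$ consist of the first $k$ tasks $j$ with $i\prec j$, or all of them if there are fewer. Define
\begin{equation}\label{eq:repair}
\alpha_t^{j,A}=\alpha_t^{j,B}
=\frac{\alpha}{k}\Big[\I\{j\le k\}+\sum_{i:\ j\in J_i}s_t^i\max_{h\prec i}s_t^h\Big].
\end{equation}
This rule coincides with \eqref{eq:sava} when $d_1\le d_2\le\cdots$.

\begin{proposition}\label{prop:rules}
For any deadlines, rule \eqref{eq:sava} satisfies Conditions~\ref{c1}--\ref{c3}, and rule \eqref{eq:repair} satisfies Conditions~\ref{c1}--\ref{c4}.
\end{proposition}

\subsection{Theoretical properties}

\begin{theorem}[Theorem 1 of \citealp{YSG}, corrected]\label{thm:main}
Let the data streams be independent.

(a) Under Conditions~\ref{c1}--\ref{c4}, $\FSR_t\le\alpha$ for every $t\in\T$.

(b) Under Conditions~\ref{c1} and~\ref{c2}, $\mFSR_t\le\alpha$ for every $t\in\T$.
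\end{theorem}

Neither clause of Condition~\ref{c4} can be deleted (Section~\ref{ce1}). In fact, a single pair of deadlines out of order is enough to break the original statement.

\begin{proposition}\label{prop:iff}
Fix $\alpha<1/2$, the decision times, the arrival times and the deadlines. The following are equivalent.

(i) Every time-homogeneous rule satisfying Conditions~\ref{c1}--\ref{c3} has $\FSR_t\le\alpha$ for all $t$, for all independent streams and all non-increasing always-valid p-values.

(ii) $d_1\le d_2\le\cdots$.
\end{proposition}

Without Condition~\ref{c4}, the following bound remains.

\begin{theorem}\label{thm:log}
For independent streams, Conditions~\ref{c1} and~\ref{c2} imply $\FSR_t\le\alpha\{\log(1/\alpha)+3\}$ for every $t\in\T$.
\end{theorem}

The leading term is sharp, even for rule \eqref{eq:sava} with any fixed $k\ge2$ (Section~\ref{ce2}). The rate $\alpha\log(1/\alpha)$ is familiar from \citet{Su} and \citet{FXR}, and the exponential supermartingale in our proof follows the approach of \citet{KR}.

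\section{Conclusion and Discussion}

Under Condition~\ref{c4}, a SAVA rule viewed at a fixed date selects the same tasks as an ordinary online rule that examines each task once. This is why it controls the FSR. When a later task can expire before an earlier one, the date of a selection matters. A wrong selection that comes late can then leave later tasks without alpha-wealth, so that the denominator is small exactly when an error occurs. Rule \eqref{eq:repair} removes this effect. Our counterexamples delay wrong selections on purpose, and we do not know how much inflation occurs with the p-values commonly used in practice.

\appendix
\numberwithin{equation}{section}
\bigskip
\begin{center}{\Large\bf Supplement}\end{center}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:rules}}

Both rules are time-homogeneous, non-decreasing functions of the earlier selection indicators. So Conditions~\ref{c2} and~\ref{c3} hold, and $a_t^j$ is the current level. The terms $(\alpha/k)\I\{j\le k\}$ total at most $\alpha$. The selected task with the smallest index pays nothing, and every other selected task pays at most $\alpha$ in all. This gives Condition~\ref{c1}. Finally, \eqref{eq:repair} involves only indices with $h\prec i\prec j$, which gives Condition~\ref{c4}. \qed

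\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

Fix $t$ and write $s_j,V_j,a_j,R$ for $s_t^j,V_t^j,a_t^j,R_t$. Let $\E_j$ denote expectation over stream $j$ with all other streams held fixed.

\medskip\noindent\textit{\textbf{Proof of part (b).}}
By Condition~\ref{c2} and induction on $j$, the levels of task $j$ are functions of $\mathbf X^1,\dots,\mathbf X^{j-1}$, and its decisions are functions of $\mathbf X^1,\dots,\mathbf X^j$. Let $z$ be the wrong arm for task $j$. If $z$ is declared at a time $u\le t$, then $p_t^{j,z}\le p_u^{j,z}\le\alpha_u^{j,z}\le a_j$. Independence and \eqref{eq:valid} at the fixed time $t$ give
\begin{equation}\label{eq:one}
\E_jV_j\le a_j .
\end{equation}
Hence $\E\sum_jV_j\le\E\sum_ja_j\le\alpha\,\E R$ by Condition~\ref{c1}.

\medskip\noindent\textit{\textbf{Proof of part (a).}}
For each task $j$, with $u=\min(t,d_j)$, we claim that
\begin{equation}\label{eq:rec}
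s_j=\I\big\{p_u^{j,z}\le f_u^{j,z}(s_1,\dots,s_{j-1})\text{ for some }z\in\{\mathrm A,\mathrm B\}\big\}.
\end{equation}
Indeed, $s_j=1$ exactly when one of the two p-values is at or below its level at some decision time up to $u$. The p-values never rise, and by Conditions~\ref{c3} and~\ref{c4} the levels never fall, so it suffices to check time $u$. Moreover, $s_u^i=s_i$ for every coordinate $i$ on which $f_u^{j,z}$ depends: either $u=t$, or $d_i\le d_j=u$ and task $i$ has ended by time $u$. This proves \eqref{eq:rec}.

Now hold all streams but the $j$th fixed. Then $s_1,\dots,s_{j-1}$ are constants, and \eqref{eq:rec} expresses $s_{j+1},s_{j+2},\dots$ in turn as non-decreasing functions of $s_j$. So $R=r(s_j)$ for a function $r$ with $1\le r(0)\le r(1)$. Since $V_j=1$ forces $s_j=1$, \eqref{eq:one} yields
\[
\E_j\Big[\frac{V_j}{R}\Big]=\frac{\E_jV_j}{r(1)}\le\frac{a_j}{r(1)}\le\frac{a_j}{R}.
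\]
Taking expectations and summing over $j$ gives $\FSR_t\le\E[\sum_ja_j/R]\le\alpha$. \qed

\subsection{Proof of Proposition \ref{prop:iff}}

If (ii) holds, then (i) follows from Theorem~\ref{thm:main}(a) and Remark~\ref{rem:auto}. If (ii) fails, Section~\ref{ce1} gives a counterexample to (i). \qed

\subsection{Proof of Theorem \ref{thm:log}}

Keep the notation of Section~\ref{pf:main}, and let $\mathcal F_j=\sigma(\mathbf X^1,\dots,\mathbf X^j)$. The proof of part (b) shows that $V_j$ is $\mathcal F_j$-measurable, $a_j$ is $\mathcal F_{j-1}$-measurable, and $\E[V_j\mid\mathcal F_{j-1}]\le a_j$. Put $V=\sum_jV_j$, $W=\sum_ja_j$ and $W_j=a_1+\dots+a_j$. Let $g(x)=1/\max(1,x/\alpha)$, a non-increasing function. Condition~\ref{c1} gives $1/R\le g(W)\le g(W_j)$, so
\[
\E\Big[\frac VR\,\I\{W\le1\}\Big]
\le\E\sum_ja_j\,g(W_j)\,\I\{W_j\le1\}
\le\int_0^1g(x)\,dx=\alpha\{1+\log(1/\alpha)\}.
\]
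Next, $\E[2^{V_j}\mid\mathcal F_{j-1}]\le1+a_j\le e^{a_j}$, so $L=2^Ve^{-W}$ has mean at most $1$. Also $V\log2=W+\log L\le W+L/e$. Using $1/R\le\alpha/W$,
\[
\E\Big[\frac VR\,\I\{W>1\}\Big]\le\frac{\alpha\,(1+\E L/e)}{\log 2}\le\frac{\alpha\,(1+1/e)}{\log2}<2\alpha .
\]
Adding the two bounds proves the theorem. \qed

\section{Counterexamples}\label{sec:counter}

Let $\alpha<1/2$. Both examples use independent tasks of the following kind. Given $c\in(0,1/2)$ and decision times $u\le v$, a task of \emph{type $(c;u,v)$} has i.i.d.\ observations in $\{-1,1\}$ with mean $\mu$, where $|\mu|\ge1-2c$. Arm B is superior if $\mu>0$, and arm A otherwise. Let $Y$ be the first observation, made on arrival, and set
\[
p_t^{B}=\begin{cases}c&\text{if }Y=1\text{ and }t\ge u,\\1&\text{otherwise,}\end{cases}
\qquad
p_t^{A}=\begin{cases}c&\text{if }Y=-1\text{ and }t\ge v,\\1&\text{otherwise.}\end{cases}
\]
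These p-values are non-increasing. They satisfy \eqref{eq:valid}, because $Y$ has the wrong sign with probability at most $c$. Call the task \emph{sure} if $\mu=1$ and \emph{risky} if $\mu=1-2c$. In both cases B is superior. A sure task has $Y=1$, and a risky task has $Y=-1$ with probability exactly $c$.

\subsection{Counterexample 1: one pair of deadlines out of order}\label{ce1}

Suppose that $i<j$ and $d_j<d_i$. Put $u=d_j$ and let $v$ be the next decision time, so that $v\le d_i$. Choose a task $l$ that arrives after $u$, and let $w\ge v$ be its first decision time. Use the following tasks and levels.
\begin{center}
\begin{tabular}{cll}
\hline
Task & Type & Level for both arms at time $t$\\
\hline
$i$ & risky, $(5\alpha/6;\,u,v)$ & $5\alpha/6$\\
$j$ & sure, $(\alpha/6;\,u,u)$ & $(\alpha/6)\,s_t^i$\\
$l$ & risky, $(\alpha;\,w,w)$ & $\alpha\,s_t^is_t^j$\\
\hline
\end{tabular}
\end{center}
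All other tasks have levels $0$ and p-values $1$. The rule is time-homogeneous and satisfies Conditions~\ref{c2} and~\ref{c3}. Condition~\ref{c1} holds because the maximal levels total at most $\alpha+\alpha s_t^is_t^j\le\alpha R_t$.

With probability $5\alpha/6$, task $i$ has $Y=-1$. Then task $j$ is dropped at time $u$, task $i$ is wrongly selected at time $v$, and nothing else is selected. Otherwise, tasks $i$ and $j$ are correctly selected at time $u$, and task $l$ is selected at time $w$, wrongly with probability $\alpha$. Therefore
\[
\FSR_w=\frac{5\alpha}{6}+\Big(1-\frac{5\alpha}{6}\Big)\frac{\alpha}{3}
=\alpha\Big(\frac76-\frac{5\alpha}{18}\Big)>\alpha .
\]

The example also contradicts Lemma~D.2 of \citet{YSG}. On the event that task $i$ is wrongly selected, setting its p-values to zero changes task $j$ from dropped to selected.

The first clause of Condition~\ref{c4} is needed as well. Keep $u,v,w$, make every deadline infinite, and give task $j$ the level $(\alpha/6)s_t^i\,\I\{t\le u\}$. Conditions~\ref{c1}--\ref{c3} and the second clause of Condition~\ref{c4} hold, while the selections and $\FSR_w$ are unchanged.

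\subsection{Counterexample 2: the SAVA algorithm}\label{ce2}

Use rule \eqref{eq:sava} with $k\ge2$ and $\T=\{1,2,\dots\}$. Let tasks $1,\dots,n$ arrive before time $1$ with deadlines $d_j=n+1-j$, and let all other tasks arrive after time $n$. Write $c_j$ for the level of task $j$ when all its predecessors are selected. Then $0<c_j\le\alpha$, and $c_j=\alpha$ for $j\ge k+2$. Let task $1$ be sure of type $(c_1;1,1)$. For $2\le j\le n$, let task $j$ be risky of type $(c_j;1,d_j)$.

If all $n$ tasks have $Y=1$, there is no error. Otherwise let $N\ge2$ be the first with $Y=-1$. Tasks $1,\dots,N-1$ are correctly selected at time $1$, and task $N$ is wrongly selected at time $d_N$. No task $m$ with $N<m\le n$ is selected. To see this, note by induction on $m$ that task $m-1$ is unselected up to time $d_m$. Hence the level of task $m$ is at most $c_m-\alpha/k$ until it is dropped, whereas its p-values are at least $c_m$.

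The false selection proportion at time $n$ is thus $1/N$, and
\[
\FSR_n=\sum_{j=2}^n\frac{c_j}{j}\prod_{i=2}^{j-1}(1-c_i).
\]
For $k=2$ and $\alpha=0.05$ we have $c_2=c_3=0.025$. The sum is then about $0.0545$ at $n=7$, and it tends to about $0.097$. For general $k\ge2$,
\[
\lim_{n\to\infty}\FSR_n\ \ge\ \alpha\sum_{j\ge k+2}\frac{(1-\alpha)^j}{j}\ \ge\ \alpha\Big\{\log\frac1\alpha-\sum_{j=1}^{k+1}\frac1j\Big\}.
\]
For fixed $k$, this matches Theorem~\ref{thm:log} up to a term of order $\alpha$.

\end{document}
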